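\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\FSVT}{{\it FSVT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{Grothendieck polynomials with arbitrary flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Jacobi--Trudi type determinant formula for skew set-valued tableaux whose entries obey arbitrary upper and lower bounds on each diagonal. In particular, row and column flags may be imposed together and need not be monotone. Our weights contain both the factorial and the refined canonical ones, so the formula extends those of Matsumura \cite{M}, Matsumura--Sugimoto \cite{MS} and Hwang--Jang--Kim--Song--Song \cite{HJKSS}. For arbitrary bounds on individual boxes, we express the generating function as a sum of coefficients of one determinant.
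\end{abstract}

\section{Introduction}
Buch \cite{Buch} described the Grothendieck polynomials of Grassmannian permutations by set-valued tableaux, and Knutson--Miller--Yong \cite{KMY} reached all vexillary permutations by bounding the entries row by row. Extending work of Wachs \cite{Wachs} and Hudson--Matsumura \cite{HM}, Matsumura \cite{M} proved that weakly increasing row bounds always give a Jacobi--Trudi type determinant, for straight and for skew shapes. This theorem has since been strengthened in two directions. Matsumura--Sugimoto \cite{MS} added factorial parameters for straight shapes (see \cite{ACT,M321} for the flagged skew shapes of $321$-avoiding permutations). Hwang--Jang--Kim--Song--Song \cite{HJKSS} added a parameter for each row and each column, and treated skew shapes with either row bounds or column bounds. In all of these results the bounds satisfy a monotonicity condition.

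We remove this condition and combine the two kinds of parameters. Let $\lambda/\mu$ be a connected skew shape with $r$ rows, and let $f=(f_c)$ and $g=(g_c)$ be any integer sequences indexed by its diagonals. Let $\FSVT(\lambda/\mu,f/g)$ be the set of set-valued tableaux in which each box $(i,j)$ has its entries between $g_{j-i}$ and $f_{j-i}$. Every system of row and column bounds can be put in this form. For four families of variables $x,y,\alpha,\beta$, we set
\begin{gather}
G_{\lambda/\mu,f/g}:=\sum_{T\in\FSVT(\lambda/\mu,f/g)}\wt(T),\nonumber\\
\wt(T):=\prod_{(i,j)\in\lambda/\mu}(\alpha_j-\beta_i)^{|T(i,j)|-1}\prod_{k\in T(i,j)}\frac{x_k-y_{k+j-i}}{(1-\alpha_jx_k)(1-\beta_iy_{k+j-i})}.\label{wt}
\end{gather}

Our main result (Theorem \ref{thmMain}) says that, whenever there is at least one such tableau,
\begin{equation}\label{introeq}
G_{\lambda/\mu,f/g}=C\cdot\det\begin{pmatrix}K_{00}&K_{0W}\\ \Xi K_{W0}&1+\Xi K_{WW}\end{pmatrix}.
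\end{equation}
Here $C$ is an explicit product, $\Xi$ is a diagonal matrix with entries of the form $x_k-y_m$, and each entry of $K$ is zero or one contour integral of a ratio of linear factors. The block $K_{00}$ is an $r\times r$ Jacobi--Trudi matrix. It is bordered by
\[
|W|=\sum_c\max(f_{c+1}-f_c,0)+\sum_c\max(g_{c+1}-g_c,0)
\]
further rows and columns. Weakly increasing row flags give $W=\varnothing$. To our knowledge, the case $W=\varnothing$ is new for the weights (\ref{wt}), and the case $W\neq\varnothing$ is new even for the weights of \cite{M}.

At $\alpha=\beta=0$ the tableaux are ordinary ones. Already there the unbordered determinant can fail for non-monotone bounds (see Proctor--Willis \cite{PW} and Example \ref{exm2}). In that case one can correct it by the standard device of forbidding edges in a lattice path model. Our proof finds a substitute for this device for set-valued tableaux. We represent the rows by rational functions of one variable, and we enforce the bounds by rank one perturbations of the identity, which we call \emph{wall operators}. The induction on the largest entry goes back to Wachs \cite{Wachs}, and the ordering of the operators resembles the free-fermion calculus of \cite{Iwao,IMS}. A family of parameters along diagonals, in addition to row and column parameters, also occurs in Korotkikh's work \cite{Kor} on a different model.

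In Section \ref{SecRow}, we specialize (\ref{introeq}) to row and column flags and recover the row-flagged formulas of \cite{M,MS,HJKSS}. We also derive a dual formula indexed by the columns.

In Section \ref{SecBox}, we allow arbitrary bounds on every box. The generating function is then a sum of coefficients of an $r\times r$ determinant in auxiliary variables (Theorem \ref{thmBox}). We borrow the idea of such variables from the multi-time formulas for last passage percolation of Johansson \cite{Joh} and Johansson--Rahman \cite{JR}. See Liu--Tripathi \cite{LT} for a recent determinant in that setting.

Adilzhan--Yeliussizov \cite{AY} recently extended the Jacobi--Trudi formula for refined canonical Grothendieck functions in another direction, to ribbon decompositions. Their functions are symmetric in $x$, and their flags restrict the auxiliary parameters rather than the indices of $x$. We do not treat ribbon decompositions here.

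\section{Diagonally flagged Grothendieck functions}\label{SecMain}
Let $\mu\subset\lambda$ be partitions with $\lambda=(\lambda_1,\dots,\lambda_r)$, drawn in English notation, and put $s:=\lambda_1$. The \emph{content} of a box $(i,j)$ is $j-i$. We assume that $\lambda/\mu$ is connected and meets every row and every column of the $r\times s$ rectangle. This is no restriction, since our generating functions are multiplicative over connected components and translating a component only renames the variables.

A \emph{set-valued tableau} $T$ puts a non-empty finite set $T(i,j)\subset\ZZ$ in each box, so that $\max T(i,j)\leq\min T(i,j+1)$ and $\max T(i,j)<\min T(i+1,j)$ whenever these boxes exist. A \emph{flagging} $f/g$ is a pair of integer sequences indexed by $1-r\leq c\leq s-1$. We define $\FSVT(\lambda/\mu,f/g)$ and $G_{\lambda/\mu,f/g}$ as in the introduction. We assume throughout that $\FSVT(\lambda/\mu,f/g)\neq\varnothing$, since otherwise $G_{\lambda/\mu,f/g}=0$. In particular, $g_c\leq f_c$ for all $c$.

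\begin{exm}\label{exm1}
Let $\lambda=(2,1)$, $\mu=\varnothing$, $(f_{-1},f_0,f_1)=(2,2,3)$ and $g=(1,1,1)$. This amounts to bounding the first row by $3$ and the second row by $2$. There are seven tableaux: $T(1,1)=\{1\}$, $T(2,1)=\{2\}$, and $T(1,2)$ is any non-empty subset of $\{1,2,3\}$.
\end{exm}

Let $\KK$ be the field of rational functions in $x_k,y_k$ ($k\in\ZZ$), $\alpha_1,\dots,\alpha_s$ and $\beta_1,\dots,\beta_r$. With $m=k+j-i$, we write
\begin{align*}
w(i,j,k)&:=\frac{x_k-y_m}{(1-\alpha_jx_k)(1-\beta_iy_m)},\\
\bar w(i,j,k)&:=1+(\alpha_j-\beta_i)w(i,j,k)=\frac{(1-\alpha_jy_m)(1-\beta_ix_k)}{(1-\alpha_jx_k)(1-\beta_iy_m)}.
\end{align*}

A \emph{point} is a pair $p=(i,j)$ with $0\leq i\leq r$ and $0\leq j\leq s$, viewed as the southeast vertex of the box $(i,j)$. Its content is $|p|:=j-i$. We write $(i,j)\preceq(i',j')$ if $i\geq i'$ and $j\leq j'$. For a partition $\nu$ in the $r\times s$ rectangle, its boundary $\partial\nu$ is a lattice path from $(r,0)$ to $(0,s)$ that increases for $\preceq$. This path has exactly one point $\nu[c]$ of each content $-r\leq c\leq s$. Its vertical step in row $a$ goes from $(a,\nu_a)$ to $(a-1,\nu_a)$. A \emph{corner} of $\nu$ is a box whose removal leaves a partition.

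For $k\leq0$, a product $\prod_{l=1}^k$ means the reciprocal of $\prod_{l=k+1}^0$. Let $z$ be a new variable, and put
\[
X_k:=\prod_{l=1}^k(z-x_l),\quad Y_k:=\prod_{l=1}^k(z-y_l),\quad A_j:=\prod_{l=1}^j(1-\alpha_lz),\quad B_i:=\prod_{l=1}^i(1-\beta_lz).
\]
For a point $p=(i,j)$ and $k\in\ZZ$, we set $E_p:=B_i/A_j$ and
\[
u(p,k):=\frac{E_p\,Y_{k+|p|-1}}{X_k},\qquad v(p,k):=\frac{X_k}{E_p\,Y_{k+|p|+1}}.
\]
We call poles at $z=x_k$ or $y_k$ \emph{small}, and poles at $z=\alpha_j^{-1}$ or $\beta_i^{-1}$ \emph{large}. Let $\calV\subset\KK(z)$ be the space of functions that vanish at $\infty$ and have only small and large poles. It contains $u(p,k)$ and $v(p,k)$. For $F,F'\in\calV$, let $\pr F{F'}$ be the sum of the residues of $FF'\,dz$ at the small poles. If all parameters are complex numbers of modulus less than $1$, then
\[
\pr F{F'}=\oint FF',\qquad\text{where }\oint F:=\frac1{2\pi\sqrt{-1}}\int_{|z|=1}F\,dz.
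\]
So our identities can be specialized, for instance to $y=0$ or $\alpha=0$.

A pair $\omega=(c,k)$ is called a \emph{cell} of content $c$ and \emph{level} $k$. An entry $k$ in a box of content $c$ \emph{occupies} this cell. For $1-r\leq c\leq s-1$, we call $\omega$ an \emph{upper wall} if $k>f_c$, a \emph{lower wall} if $k<g_c$, and \emph{free} otherwise. The point of a wall is $p_\omega:=\lambda[c]$ for an upper wall and $p_\omega:=\mu[c]$ for a lower wall. The set of \emph{essential} walls is
\[
W:=\{(c,k)\mid c<s-1,\ f_c<k\leq f_{c+1}\}\ \sqcup\ \{(c,k)\mid c>1-r,\ g_{c-1}\leq k<g_c\}.
\]

\begin{defn}\label{dfG}
For $1\leq a\leq r$, put
\[
p_a:=(a-1,\lambda_a),\quad k_a:=f_{\lambda_a-a},\quad q_a:=(a,\mu_a),\quad l_a:=g_{\mu_a-a+1}-1.
\]
For $\omega=(c,k)\in W$, put $q_\omega:=p_\omega$, $k_\omega:=k$, $l_\omega:=k-1$ and $\xi_\omega:=x_k-y_{k+c}$. For $\iota,\kappa\in\{1,\dots,r\}\sqcup W$, let
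\[
K_{\iota\kappa}:=\begin{cases}\pr{u(p_\iota,k_\iota)}{v(q_\kappa,l_\kappa)}&(k_\iota>l_\kappa),\\0&(k_\iota\leq l_\kappa).\end{cases}
\]
Split $K$ into blocks, with the subscript $0$ standing for $\{1,\dots,r\}$, and let $\Xi:=\operatorname{diag}(\xi_\omega)_{\omega\in W}$. We define $\widetilde G_{\lambda/\mu,f/g}$ to be the right hand side of (\ref{introeq}), where
\[
C:=\prod_{a=1}^r\ \frac{\prod_{l=l_a+1}^{k_a}(1-\beta_ax_l)}{\prod_{m=l_a+\mu_a-a+2}^{k_a+\lambda_a-a}(1-\beta_ay_m)}.
\]
\end{defn}

\subsection{Wall operators and basic formulas}
We will use two families of subspaces of $\calV$:
\begin{align*}
\calL(p)&:=\{F\in\calV\mid F/E_p\text{ has no large pole}\},\\
\calR(c,k)&:=\{F\in\calV\mid FX_k/Y_{k+c}\text{ has no small pole}\}.
\end{align*}

\begin{lem}\label{lemLR}
\begin{enumerate}
\item[(i)] If $p'\preceq p$, then $u(p',k)\in\calL(p)$. If $p\preceq q$, then $\pr{\calL(p)}{v(q,l)}=0$.
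\item[(ii)] If $k'\leq k$ and $k'+|p|>k+c$, then $u(p,k')\in\calR(c,k)$. If $l\geq k$ and $l+|q|<k+c$, then $\pr{\calR(c,k)}{v(q,l)}=0$.
\end{enumerate}
In particular,
\begin{align}
\pr{u(p,k)}{v(q,l)}&=0\quad\text{if }p\preceq q,\label{V1}\\
\pr{u(p,k)}{v(q,k)}&=0\quad\text{if }|p|\geq|q|+2.\label{V2}
\end{align}
\end{lem}
\begin{proof}
The ratio $E_p/E_q$ is a polynomial when $p\preceq q$. This gives the inclusion in (i). It also shows that the integrand in (i) has only small poles. That integrand is $O(z^{-2})$ at $\infty$, so its residues sum to zero. In (ii), the hypotheses say that the relevant ratios of $X$'s and of $Y$'s are polynomials, so no small pole occurs.
\end{proof}

Let $\sigma$ be a lattice step from $p$ to $p'$, where $|p|=c$ and $|p'|=c+1$. Put $\theta:=\beta_i$ if $\sigma$ is vertical in row $i$, and $\theta:=\alpha_j$ if it is horizontal in column $j$. In both cases $E_p=(1-\theta z)E_{p'}$. We set
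\[
U_\sigma(k):=\frac{\prod_{l=1}^k(1-\theta x_l)}{\prod_{m=1}^{k+c}(1-\theta y_m)}\,u(p',k),\qquad
V_\sigma(k):=\frac{\prod_{m=1}^{k+c+1}(1-\theta y_m)}{\prod_{l=1}^k(1-\theta x_l)}\,v(p,k).
\]
For the vertical step from $(i,j)$ to $(i-1,j)$, we also write $\varphi(i,j,k):=U_\sigma(k)$.

\begin{defn}
The \emph{wall operator} $M_{p,k}$ on $\calV$ and its adjoint are given by
\begin{align*}
M_{p,k}F&:=F-(x_k-y_{k+|p|})\pr F{v(p,k-1)}\,u(p,k),\\
M^*_{p,k}F&:=F-(x_k-y_{k+|p|})\pr{u(p,k)}F\,v(p,k-1).
\end{align*}
\end{defn}

\begin{lem}\label{lemStep}
Let $\sigma$ be a step from $p$ to $p'$.
\begin{enumerate}
\item[(i)] If $\sigma$ and $\tau$ are steps of the same path $\partial\nu$, then $\pr{U_\sigma(k)}{V_\tau(k)}=\delta_{\sigma\tau}$.
\item[(ii)] $U_\sigma(k)-U_\sigma(k-1)$ is a scalar multiple of $u(p,k)$.
\item[(iii)] $\varphi(i,j,k)=\bar w(i,j,k)\,\varphi(i,j,k-1)+w(i,j,k)\,\varphi(i,j-1,k)$ for $i,j\geq1$.
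\item[(iv)] $M_{p,k}U_\sigma(k)=U_\sigma(k-1)$ and $M^*_{p',k}V_\sigma(k-1)=V_\sigma(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\sigma\neq\tau$, (i) follows from (\ref{V1}) and (\ref{V2}). For $\sigma=\tau$, the integrand is $(1-\theta y)/((1-\theta z)(z-y))$ with $y=y_{k+c+1}$, and its residue at $y$ is $1$.

The identity $(1-\theta x)(z-y)=(1-\theta y)(z-x)+(x-y)(1-\theta z)$ gives
\begin{align}
(1-\theta x_k)\,u(p',k)&=(1-\theta y_{k+c})\,u(p',k-1)+(x_k-y_{k+c})\,u(p,k),\label{R1}\\
(1-\theta x_k)\,v(p,k-1)&=(1-\theta y_{k+c+1})\,v(p,k)+(x_k-y_{k+c+1})\,v(p',k-1).\label{R2}
\end{align}
Now (ii) is (\ref{R1}) multiplied by a scalar. For (iii), apply (\ref{R1}) to the horizontal step from $(i-1,j-1)$ to $(i-1,j)$, divide by $1-\alpha_jx_k$, and multiply by the scalar in the definition of $\varphi(i,j,k)$. Finally, we have
\[
\pr{u(p',k)}{v(p,k-1)}=\oint\frac1{(1-\theta z)(z-x_k)}=\frac1{1-\theta x_k},
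\]
so (iv) follows from (\ref{R1}) and (\ref{R2}).
\end{proof}

\begin{lem}\label{lemInv}
\begin{enumerate}
\item[(i)] If $p$ and $p'$ are comparable, then $M_{p',k}$ preserves $\calL(p)$.
\item[(ii)] The operator $M_{p,k}$ preserves $\calR(c,k)$ if $|p|>c$, maps $\calR(c,k)$ into $\calR(c,k-1)$ if $|p|=c$, and preserves $\calR(c,k-1)$ if $|p|<c$.
\end{enumerate}
\end{lem}
\begin{proof}
In every case except $|p|=c$ in (ii), Lemma \ref{lemLR} shows that the subspace contains the $u$ in the definition of the operator or is annihilated by the $v$. Let $|p|=c$ and $F=hY_{k+c}/X_k$, where $h$ has no small pole. Then $\pr F{v(p,k-1)}=h(x_k)/E_p(x_k)$, and hence
\[
\frac{X_{k-1}}{Y_{k+c-1}}\,M_{p,k}F=\frac{(z-y_{k+c})h(z)-(x_k-y_{k+c})h(x_k)E_p(z)/E_p(x_k)}{z-x_k}.
\]
The numerator vanishes at $z=x_k$, so this function has no small pole.
\end{proof}

\subsection{The main theorem}
The proof has two parts. We first obtain a determinant that involves all walls, and then show that only the essential ones matter.

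Adding a constant to all entries, bounds and indices of $x$ and $y$ does not affect the statement. So we may assume $1\leq g_c\leq f_c\leq n$ for some $n$. From now on, cells $(c,k)$ satisfy $-r\leq c\leq s$ and $1\leq k\leq n$. We call the cells with $c=-r$ or $c=s$ \emph{border walls}, with $p_\omega:=\lambda[c]=\mu[c]$. We order the cells first by level and then by content, and we write $\omega^-$ for the predecessor of $\omega$. The predecessor of the first cell is the \emph{initial stage} $(s,0)$.

For a wall $\omega=(c,k)$, put $M_\omega:=M_{p_\omega,k}$. For a free cell, put $M_\omega:=1$. In a product of these operators, smaller cells always stand to the left. Let $\Pi_\omega$ be the product over all cells $\leq\omega$, and let $\Pi:=\Pi_{(s,n)}$. Let $\sigma_a$ and $\rho_a$ be the vertical steps of $\partial\lambda$ and $\partial\mu$ in row $a$, and abbreviate $V_b:=V_{\rho_b}(0)$. We use repeatedly that an $r\times r$ matrix with an $m\times m'$ zero submatrix is singular if $m+m'>r$.

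\begin{prop}\label{propAll}
We have $G_{\lambda/\mu,f/g}=\det\big(\pr{\Pi\,U_{\sigma_a}(n)}{V_b}\big)_{1\leq a,b\leq r}$.
\end{prop}
\begin{proof}
For $\omega=(c,k)$ and a partition $\nu\subset\lambda$, put
\begin{equation}\label{stage}
\varphi_a^\omega(\nu):=\begin{cases}\varphi(a,\nu_a,k)&(\nu_a-a\leq c),\\ \varphi(a,\nu_a,k-1)&(\nu_a-a>c).\end{cases}
\end{equation}
Passing from $\omega^-$ to $\omega$ changes only the vector with $\nu_a-a=c$, if there is one. Let
\[
D_\omega(\nu):=\det\big(\pr{\Pi_\omega\varphi_a^\omega(\nu)}{V_b}\big)_{1\leq a,b\leq r}.
\]
For $\nu\supset\mu$, let $Z_\omega(\nu)$ be the total weight of the tableaux of shape $\nu/\mu$ whose entries occupy only free cells $\leq\omega$. We call $\nu$ \emph{admissible} for $\omega$ if $\mu\subset\nu\subset\lambda$ and $\partial\nu$ contains the point of every upper wall $\leq\omega$. We show by induction on $\omega$ that
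\[
D_\omega(\nu)=Z_\omega(\nu)\quad\text{for all admissible }\nu.
\]
The proposition is the case $\omega=(s,n)$, $\nu=\lambda$.

At the initial stage, $Z(\nu)=\delta_{\nu\mu}$. Lemma \ref{lemStep} (i) gives $D(\mu)=1$. If $\nu_i>\mu_i$ for some $i$, then the entries with $a\leq i\leq b$ vanish by (\ref{V2}), so $D(\nu)=0$.

Now let $\omega=(c,k)$ be a cell and let $\nu$ be admissible. In a tableau counted by $Z_\omega(\nu)$, an entry that occupies $\omega$ must lie in a corner of $\nu$. Indeed, a box to its right or below it would have an entry in a cell $>\omega$. We consider four cases.

\emph{Case 1.} The cell $\omega$ is free, and $\nu$ has a corner $(i,j)\notin\mu$ of content $c$. Let $\nu^-$ be $\nu$ with this box removed. It is admissible, because no upper wall $\leq\omega$ has content $c$. The set $T(i,j)$ is either $\{k\}$, or a non-empty set of smaller numbers with or without $k$ added. Putting $k$ in this box is always allowed, since the entries to its left are at most $k$ and those above it are less than $k$. Hence
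\begin{equation}\label{rec}
Z_\omega(\nu)=\bar w(i,j,k)\,Z_{\omega^-}(\nu)+w(i,j,k)\,Z_{\omega^-}(\nu^-).
\end{equation}
By Lemma \ref{lemStep} (iii), applied in row $i$, the determinant $D$ satisfies the same recursion.

\emph{Case 2.} The cell $\omega$ is free, and there is no such corner. Then $Z_\omega(\nu)=Z_{\omega^-}(\nu)$, and we must show the same for $D$. Let $p:=\nu[c]=(i,j)$. If the step of $\partial\nu$ after $p$ is horizontal, no vector changes. If it is vertical, then by Lemma \ref{lemStep} (ii) it suffices to show that the determinant $D'$ obtained by replacing $\varphi_i^\omega(\nu)$ with $u(p,k)$ is zero.

If the step before $p$ is also vertical, then $u(p,k)$ is proportional to $\varphi^\omega_{i+1}(\nu)$, so $D'=0$. Otherwise $(i,j)$ is a corner of $\nu$. It then belongs to $\mu$, so $p$ lies on both $\partial\nu$ and $\partial\mu$. The point of each wall $\leq\omega$ lies on one of these two paths, and so is comparable with $p$. By Lemma \ref{lemInv} (i), $\Pi_\omega$ preserves $\calL(p)$. The vectors in rows $i,\dots,r$ of $D'$ belong to $\calL(p)$, and $V_1,\dots,V_i$ annihilate $\calL(p)$. Thus $D'=0$.

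\emph{Case 3.} The cell $\omega$ is a wall and $\nu[c]=p_\omega$. The latter always holds for upper and border walls. Clearly $Z_\omega(\nu)=Z_{\omega^-}(\nu)$. We also have $M_\omega\varphi_a^\omega(\nu)=\varphi_a^{\omega^-}(\nu)$ for every $a$. This follows from (\ref{V1}) if $\nu_a-a<c$, from Lemma \ref{lemStep} (iv) if $\nu_a-a=c$, and from (\ref{V2}) if $\nu_a-a>c$. Hence $D_\omega(\nu)=D_{\omega^-}(\nu)$.

\emph{Case 4.} The cell $\omega$ is a lower wall and $\nu[c]\neq\mu[c]=(i,j)$. Then $\nu/\mu$ contains the box $(i+1,j+1)$. This box cannot be filled because $k<g_c$, so $Z_\omega(\nu)=0$. For $a\leq i+1$ we have $\nu_a-a\geq c$, and so $\varphi_a^\omega(\nu)\in\calR(c,k)$. All of the cells $(c,1),\dots,(c,k)$ are walls. Applying Lemma \ref{lemInv} (ii) to one factor at a time, we see that $\Pi_\omega$ maps $\calR(c,k)$ into $\calR(c,0)$. For $b\geq i+1$ we have $\mu_b-b<c$, so $V_b$ annihilates $\calR(c,0)$. Therefore $D_\omega(\nu)=0$.
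\end{proof}

We now use the existence of a flagged tableau. Fix one, and let $\gamma^k$ be the partition formed by $\mu$ and the boxes whose entries are all at most $k$. Then
\begin{equation}\label{gamma}
\gamma^k[c]=\lambda[c]\quad\text{if }k\geq f_c,\qquad\gamma^k[c]=\mu[c]\quad\text{if }k<g_c.
\end{equation}
In particular, the points of all walls of level $k$ lie on the single path $\partial\gamma^k$.

\begin{lem}\label{lemLine}
Let $\sigma$ be the step of $\partial\gamma^k$ from content $c$ to content $c+1$. Let $P$ be the product of the operators of some set of walls of level $k$.
\begin{enumerate}
\item[(i)] If the set contains $(c,k)$, then $PU_\sigma(k)=U_\sigma(k-1)$.
\item[(ii)] If the set contains $(c+1,k)$, then $P^*V_\sigma(k-1)=V_\sigma(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the walls act in decreasing order of content. Those of content $>c$ fix $U_\sigma(k)$ by (\ref{V1}). The wall $(c,k)$ turns it into $U_\sigma(k-1)$ by Lemma \ref{lemStep} (iv). The remaining walls fix $U_\sigma(k-1)$ by (\ref{V2}).

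In (ii), the adjoints act in increasing order of content. Those of content $\leq c$ fix $V_\sigma(k-1)$ by (\ref{V1}), the next one turns it into $V_\sigma(k)$, and the remaining ones fix $V_\sigma(k)$ by (\ref{V2}).
\end{proof}

\begin{prop}\label{propEss}
Let $\Pi_{ab}$ be the product of the $M_\omega$ over the essential walls with $l_b<k_\omega\leq k_a$. Then
\[
\pr{\Pi\,U_{\sigma_a}(n)}{V_b}=\begin{cases}\pr{\Pi_{ab}\,U_{\sigma_a}(k_a)}{V_{\rho_b}(l_b)}&(k_a>l_b),\\0&(k_a\leq l_b).\end{cases}
\]
\end{prop}
\begin{proof}
We first deal with the upper walls. For $k\geq k_a$, the step $\sigma_a$ lies on $\partial\gamma^k$ by (\ref{gamma}). For $k>k_a$, the cell $(\lambda_a-a,k)$ is a wall. By Lemma \ref{lemLine} (i), the walls of level $>k_a$ together send $U_{\sigma_a}(n)$ to $U_{\sigma_a}(k_a)$.

Let $\omega=(c,k)$ be an inessential upper wall with $k\leq k_a$, and let $\tau$ be the step of $\partial\lambda$ from content $c$ to $c+1$. We have $\tau\neq\sigma_a$, since $f_c<k\leq k_a$. For every $k'\geq k$, both $(c,k')$ and $(c+1,k')$ are upper or border walls, so $\tau$ lies on $\partial\gamma^{k'}$. Let $P$ be the product of the factors of $\Pi$ to the right of $M_\omega$. Lemma \ref{lemLine} (ii), applied at the levels $k,\dots,n$, gives
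\[
\pr{PU_{\sigma_a}(n)}{V_\tau(k-1)}=\pr{U_{\sigma_a}(n)}{V_\tau(n)}=0.
\]
Since $V_\tau(k-1)$ is a non-zero multiple of $v(p_\omega,k-1)$, the operator $M_\omega$ fixes the vector to which it is applied. It follows that $\Pi\,U_{\sigma_a}(n)=\Pi'U_{\sigma_a}(k_a)$, where $\Pi'$ is the product over the walls of level $\leq k_a$ other than the inessential upper ones.

Next we deal with the lower walls in $\pr{U_{\sigma_a}(k_a)}{\Pi'^*V_b}$. For $k\leq l_b$, the cell $(\mu_b-b+1,k)$ is a lower wall and $\rho_b$ lies on $\partial\gamma^k$. By Lemma \ref{lemLine} (ii), the levels up to $m:=\min(k_a,l_b)$ together send $V_b$ to $V_{\rho_b}(m)$. If $k_a\leq l_b$, we are left with $\pr{U_{\sigma_a}(k_a)}{V_{\rho_b}(k_a)}$. Here $\sigma_a$ and $\rho_b$ are steps of $\partial\gamma^{k_a}$, and they are distinct because $\lambda/\mu$ has no empty row. So the pairing is zero.

Suppose that $k_a>l_b$. Let $\omega=(c,k)$ be an inessential lower wall with $l_b<k\leq k_a$, and let $\tau$ be the step of $\partial\mu$ from content $c-1$ to $c$. We have $\tau\neq\rho_b$, since $l_b+1\leq k<g_c$. For every $k'\leq k$, both $(c-1,k')$ and $(c,k')$ are lower or border walls, so $\tau$ lies on $\partial\gamma^{k'}$. Let $P$ be the product of the factors of $\Pi'$ to the left of $M_\omega$. Lemma \ref{lemLine} (i) gives
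\[
\pr{U_\tau(k)}{P^*V_b}=\pr{U_\tau(0)}{V_{\rho_b}(0)}=0.
\]
Since $U_\tau(k)$ is a non-zero multiple of $u(p_\omega,k)$, the operator $M_\omega^*$ fixes the vector to which it is applied. So it can be omitted.

Only essential walls and border walls remain. By (\ref{V1}), $u((r,0),k)$ pairs to zero with every $v(q,l)$, and $v((0,s),l)$ pairs to zero with every $u(p,k)$. Expanding the product of the operators, we see that the border walls contribute nothing.
\end{proof}

\begin{thm}\label{thmMain}
For every flagging $f/g$ with $\FSVT(\lambda/\mu,f/g)\neq\varnothing$, we have $G_{\lambda/\mu,f/g}=\widetilde G_{\lambda/\mu,f/g}$.
\end{thm}
\begin{proof}
Let $\omega,\eta\in W$. If $\omega>\eta$, then $k_\omega>l_\eta$, so $K_{\omega\eta}=\pr{u(p_\omega,k_\omega)}{v(p_\eta,k_\eta-1)}$. If $\omega\leq\eta$, then $K_{\omega\eta}=0$. This holds by definition when the levels differ. When they agree, it follows from (\ref{V1}), because both points lie on one path $\partial\gamma^k$. Thus $1+\Xi K_{WW}$ is unitriangular, and
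\[
\widetilde G_{\lambda/\mu,f/g}=C\det H,\qquad H:=K_{00}-K_{0W}(1+\Xi K_{WW})^{-1}\Xi K_{W0}.
\]
Expanding the inverse as a finite geometric series, we get
\[
H_{ab}=K_{ab}+\sum_{d\geq1}(-1)^d\sum_{\omega_1>\dots>\omega_d}K_{a\omega_1}\xi_{\omega_1}K_{\omega_1\omega_2}\xi_{\omega_2}\cdots\xi_{\omega_d}K_{\omega_db}.
\]
Only chains whose levels lie in the interval $(l_b,k_a]$ contribute. So $H_{ab}=0$ if $k_a\leq l_b$. If $k_a>l_b$, the sum is exactly the expansion of $\pr{\Pi_{ab}\,u(p_a,k_a)}{v(q_b,l_b)}$. The scalars $U_{\sigma_a}(k_a)/u(p_a,k_a)$ and $V_{\rho_a}(l_a)/v(q_a,l_a)$, multiplied over all $a$, give $C$. The theorem now follows from Propositions \ref{propAll} and \ref{propEss}.
\end{proof}

\begin{exm}\label{exm2}
In Example \ref{exm1} we have $W=\{(0,3)\}$, and the point of this wall is $(1,1)$. Set $y=\alpha=\beta=0$, and write $h_m^{[k]}$ for the complete symmetric polynomial $h_m(x_1,\dots,x_k)$. Theorem \ref{thmMain} reads
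\[
x_1x_2(x_1+x_2+x_3)=\det\begin{pmatrix}h_2^{[3]}&h_3^{[3]}&x_3\\1&h_1^{[2]}&0\\x_3&x_3h_1^{[3]}&1\end{pmatrix}.
\]
The upper left $2\times2$ minor is the usual Jacobi--Trudi determinant. It contains the term $-x_3^3$, so it does not give the answer by itself.
\end{exm}

\section{Row and column flags}\label{SecRow}
In this section we compare Theorem \ref{thmMain} with the known formulas.

Entries increase along each diagonal. So an upper bound on the last box of a diagonal, or a lower bound on its first box, is equivalent to the same bound on the whole diagonal. The last box of a row or a column is the last box of its diagonal, and similarly for first boxes. Consequently, Theorem \ref{thmMain} applies to arbitrary upper and lower bounds on the rows and on the columns, imposed simultaneously. For monotone row bounds, the border of the matrix disappears.

\begin{cor}\label{corRow}
Let $\hat f_1\leq\dots\leq\hat f_r$ and $\hat g_1\leq\dots\leq\hat g_r$. Consider the set-valued tableaux of shape $\lambda/\mu$ whose entries in row $a$ lie between $\hat g_a$ and $\hat f_a$, and assume that there is at least one. Their total weight is $C\det(K_{ab})_{1\leq a,b\leq r}$, where $C$ is taken with $k_a=\hat f_a$ and $l_a=\hat g_a-1$, and
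\[
K_{ab}=\oint\frac{Y_{\hat f_a+\lambda_a-a}}{Y_{\hat g_b+\mu_b-b}}\cdot\frac{X_{\hat g_b-1}}{X_{\hat f_a}}\cdot\frac{B_{a-1}A_{\mu_b}}{B_bA_{\lambda_a}}\quad\text{if }\hat f_a\geq\hat g_b,\qquad K_{ab}=0\quad\text{otherwise}.
\]
\end{cor}
\begin{proof}
Put $f_c:=\hat f_a$ and $g_c:=\hat g_b$, where $a$ and $b$ are the rows of the last and the first box of content $c$. The flagging $f/g$ defines the same set of tableaux. Both $f$ and $g$ are weakly decreasing in $c$, so $W=\varnothing$.
\end{proof}

Suppose first that $y=0$. Then the weight (\ref{wt}) is that of the marked multiset-valued tableaux of \cite{HJKSS}, summed over multiplicities and marks. The entries become
\[
K_{ab}=\sum_{t\geq0}h_{\lambda_a-\mu_b-a+b+t}(x_{\hat g_b},\dots,x_{\hat f_a})\cdot[z^t]\,\frac{B_{a-1}A_{\mu_b}}{B_bA_{\lambda_a}}.
\]
This is the row-flagged formula of \cite[\S3]{HJKSS}.

Suppose next that $\mu=\varnothing$, $\hat g_a=1$, $\alpha_j=0$ and $\beta_i=-\beta$. Put $y_m=-\mathsf b_m/(1+\beta\mathsf b_m)$ for $m\geq1$ and $y_m=0$ for $m\leq0$. Then $w(i,j,k)=x_k+\mathsf b_m+\beta x_k\mathsf b_m$ for $m=k+j-i\geq1$. After we move the $a$-th factor of $C$ into row $a$, the $(a,b)$ entry is
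\[
\oint z^{\lambda_a-a+b-1}(1+\beta z)^{a-b-1}\prod_{l=1}^{\hat f_a}\frac{1+\beta x_l}{1-x_lz^{-1}}\prod_{m=1}^{\hat f_a+\lambda_a-a}\big(1+(z^{-1}+\beta)\mathsf b_m\big).
\]
Expanding $(1+\beta z)^{a-b}$ by the binomial theorem gives the main theorem of \cite{MS}. At $\mathsf b=0$ it gives the main theorem of \cite{M}.

The class of diagonal flaggings is also closed under transposition. Let $\lambda'/\mu'$ be the conjugate shape, and put $f'_c:=f_{-c}-c$ and $g'_c:=g_{-c}-c$.

\begin{thm}\label{thmDual}
We have
\[
G_{\lambda/\mu,f/g}(x,y;\alpha,\beta)=(-1)^{|\lambda/\mu|}\,\widetilde G_{\lambda'/\mu',f'/g'}(y,x;\beta,\alpha).
\]
The determinant on the right has size
\[
s+\sum_c\max(f_c-f_{c+1}-1,0)+\sum_c\max(g_c-g_{c+1}-1,0).
\]
\end{thm}
\begin{proof}
The rule $T'(j,i):=\{k+j-i\mid k\in T(i,j)\}$ is a bijection from $\FSVT(\lambda/\mu,f/g)$ to $\FSVT(\lambda'/\mu',f'/g')$. Compute $\wt(T')$ with $x,\alpha$ and $y,\beta$ interchanged. Compared with $\wt(T)$, each factor $w(i,j,k)$ and each factor $\alpha_j-\beta_i$ changes sign. The total sign is $(-1)^{|\lambda/\mu|}$. Now apply Theorem \ref{thmMain} to $\lambda'/\mu'$.
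\end{proof}

The column flags allowed in \cite[\S3]{HJKSS} become weakly increasing row flags under this bijection. For them we obtain an $s\times s$ determinant, now with the factorial parameters included.

\section{Flags on boxes}\label{SecBox}
We now allow bounds on any boxes of $\lambda/\mu$. Consider the set-valued tableaux with entries in $\{1,\dots,n\}$ that satisfy a list of conditions, numbered $\kappa=1,\dots,d$. Each condition consists of a box $(i,j)\in\lambda/\mu$, a level $0\leq n_\kappa\leq n$, and one of two types:
\begin{itemize}
\item an \emph{upper} condition requires $\max T(i,j)\leq n_\kappa$, and we put $o_\kappa:=(i,j)$;
\item a \emph{lower} condition requires $\min T(i,j)>n_\kappa$, and we put $o_\kappa:=(i-1,j-1)$.
\end{itemize}
We number the conditions so that $n_1\leq\dots\leq n_d$, and we assume that some tableau satisfies all of them. Let $G$ be the total weight of such tableaux. Let $m_\kappa$ be the first coordinate of the point $o_\kappa$.

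Put $\Phi_\kappa:=E_{o_\kappa}Y_{n_\kappa+|o_\kappa|}/X_{n_\kappa}$. This function is finite and non-zero at $\infty$. For $F\in\calV$, partial fractions write $F/\Phi_\kappa$ uniquely as $F_-+F_+$, where $F_-\in\calV$ has only small poles and $F_+\in\calV$ has only large poles. These are the negative and the non-negative part of the Laurent expansion on $|z|=1$. Hence
\[
\calV=\calL_\kappa\oplus\calR_\kappa,\qquad\calL_\kappa:=\calL(o_\kappa),\quad\calR_\kappa:=\calR(|o_\kappa|,n_\kappa).
\]
The operator $S_\kappa(t)F:=\Phi_\kappa\cdot(F_-+tF_+)$ acts by $1$ on $\calL_\kappa$ and by $t$ on $\calR_\kappa$. We define
\[
\Delta(t_1,\dots,t_d):=\det\big(\pr{S_1(t_1)\cdots S_d(t_d)\,\varphi(a,\lambda_a,n)}{V_b}\big)_{1\leq a,b\leq r},
\]
and we will show that $G$ is a sum of coefficients of this polynomial.

We work in the exterior power $\bigwedge^r\calV=\bigoplus_e\bigwedge^e\calR_\kappa\otimes\bigwedge^{r-e}\calL_\kappa$. Let $Q_\kappa$ be the projection onto the summands with $e\geq m_\kappa$ for an upper condition, and onto those with $e\leq m_\kappa$ for a lower condition. For $\nu\subset\lambda$, put $\Psi_k(\nu):=\bigwedge_{a=1}^r\varphi(a,\nu_a,k)$. For a set $I$ of boxes, put $\varepsilon(I):=\prod_{(i,j)\in I}(\beta_i-\alpha_j)$. Since $1-\bar w(i,j,k)=(\beta_i-\alpha_j)w(i,j,k)$, Lemma \ref{lemStep} (ii) and (iii) imply
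\begin{equation}\label{R3}
\varphi(i,j-1,k)-(\beta_i-\alpha_j)\,\varphi(i,j,k)\in\KK\,u((i,j),k).
\end{equation}

\begin{prop}\label{propQ}
Let $(i,j)$ be the box of the condition $\kappa$, and let $k=n_\kappa$.
\begin{enumerate}
\item[(i)] If the condition is lower, then $Q_\kappa\Psi_k(\nu)$ equals $\Psi_k(\nu)$ for $(i,j)\notin\nu$, and $0$ for $(i,j)\in\nu$.
\item[(ii)] If the condition is upper, then $Q_\kappa\Psi_k(\nu)=\varepsilon(\tilde\nu\setminus\nu)\,\Psi_k(\tilde\nu)$, where $\tilde\nu$ is the union of $\nu$ and the $i\times j$ rectangle.
\end{enumerate}
\end{prop}
\begin{proof}
If $(i,j)\in\nu$, then the first $i$ factors of $\Psi_k(\nu)$ lie in $\calR_\kappa$ by Lemma \ref{lemLR}. So only summands with $e\geq i$ occur, and both claims follow. Suppose that $(i,j)\notin\nu$. In (i), the factors with $a\geq i$ lie in $\calL_\kappa$. So only summands with $e\leq i-1$ occur, as required.

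In (ii), the factors with $a>i$ lie in $\calL_\kappa$, and they are the same for $\nu$ and $\tilde\nu$. Thus $Q_\kappa$ replaces each of the first $i$ factors by its component in $\calR_\kappa$. For $a\leq i$, let $\calN_a$ be the span of $\calL_\kappa$ and of the $\varphi(a',j,k)$ with $a<a'\leq i$. We claim that
\[
\varphi(a,b,k)\equiv\prod_{b<b'\leq j}(\beta_a-\alpha_{b'})\cdot\varphi(a,j,k)\pmod{\calN_a}\qquad(0\leq b\leq j).
\]
By (\ref{R3}), it suffices to show that $u((a,b),k)\in\calN_a$ for $b\leq j$. For $a=i$, this vector lies in $\calL_\kappa$. For $a<i$, it is proportional to $\varphi(a+1,b,k)$, which lies in $\calN_a$ by the claim for $a+1$. So the claim holds by descending induction on $a$.

If $\nu_a<j$, then $\tilde\nu_{a'}=j$ for $a\leq a'\leq i$. Therefore, modulo $\calL_\kappa$, the first $i$ factors of $\Psi_k(\nu)$ are obtained from those of $\Psi_k(\tilde\nu)$ by a triangular matrix of determinant $\varepsilon(\tilde\nu\setminus\nu)$. The latter factors lie in $\calR_\kappa$, and (ii) follows.
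\end{proof}

\begin{thm}\label{thmBox}
The function $G$ is the sum of the coefficients of the monomials $t_1^{e_1}\cdots t_d^{e_d}$ in $\Delta(t_1,\dots,t_d)$ such that $e_\kappa\geq m_\kappa$ for every upper condition and $e_\kappa\leq m_\kappa$ for every lower condition.
\end{thm}
\begin{proof}
Define $\Lambda(F_1\wedge\dots\wedge F_r):=\det(\pr{F_a}{V_b})$. The sum of coefficients in the statement equals $\Lambda Q_1\cdots Q_d\Psi_n(\lambda)$.

We run through the cells in the order of Section \ref{SecMain}, and we impose the condition $\kappa$ after $(s,n_\kappa)$. Conditions of equal level are imposed in the order of their numbers. Consider a stage at which the last cell visited is $\omega$ and the conditions $1,\dots,h$ have been imposed. Let $\pi$ be the union of $\mu$ and the $i\times j$ rectangles of the upper conditions among them. For $\pi\subset\nu\subset\lambda$, let $Z(\nu)$ be the total weight of the tableaux of shape $\nu/\mu$ that occupy only cells $\leq\omega$ and satisfy each imposed condition whose box is in $\nu$. With $\Psi^\omega(\nu):=\bigwedge_a\varphi_a^\omega(\nu)$ as in (\ref{stage}), we prove by induction on the stage that
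\begin{equation}\label{claim}
\Lambda Q_1\cdots Q_h\Psi^\omega(\nu)=\varepsilon(\pi\setminus\nu)\,Z(\nu\cup\pi)\qquad\text{for all partitions }\nu\subset\lambda.
\end{equation}
The theorem is the case $\nu=\lambda$ at the last stage.

\emph{The initial stage.} Here $\pi=\mu$. If $\nu\not\subset\mu$, both sides vanish, as in the proof of Proposition \ref{propAll}. If $\nu\subset\mu$, the matrix $(\pr{\varphi(a,\nu_a,0)}{V_b})$ is triangular by (\ref{V1}). By (\ref{R3}), (\ref{V1}) and Lemma \ref{lemStep} (i), its $a$-th diagonal entry is $\prod_{\nu_a<j\leq\mu_a}(\beta_a-\alpha_j)$. So both sides equal $\varepsilon(\mu\setminus\nu)$.

\emph{Visiting a cell $\omega=(c,k)$.} All imposed conditions have level less than $k$. In particular, the entries in $\pi/\mu$ are less than $k$. So an entry can occupy $\omega$ only in a corner of $\nu\cup\pi$ outside $\pi$, that is, in a corner of $\nu$ outside $\pi$.

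Suppose that $\nu$ has no corner of content $c$. Then the right hand side of (\ref{claim}) does not change. If $c>-r$, then $\Psi^\omega(\nu)=\Psi^{\omega^-}(\nu)$: either no factor changes, or one factor changes by a multiple of the next, by Lemma \ref{lemStep} (ii). If $c=-r$, the last factor may change by a multiple of $u((r,0),k)$. This vector is fixed by every $S_\kappa(t)$ and annihilated by every $V_b$. So the left hand side does not change either.

Suppose that $\nu$ has a corner $(i,j)$ of content $c$, and let $\nu^-$ be $\nu$ without it. By Lemma \ref{lemStep} (iii), the left hand side satisfies the recursion (\ref{rec}). If $(i,j)\notin\pi$, the right hand side satisfies it by the argument given for (\ref{rec}), because the entry $k$ violates no imposed condition on this box. If $(i,j)\in\pi$, the right hand side does not change, and its value at $\nu^-$ is $\beta_i-\alpha_j$ times its value at $\nu$. The recursion then holds because $\bar w(i,j,k)+(\beta_i-\alpha_j)w(i,j,k)=1$.

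\emph{Imposing a condition $\kappa$.} At this moment $\Psi^\omega(\nu)=\Psi_{n_\kappa}(\nu)$, and all entries are at most $n_\kappa$. An upper condition therefore holds automatically once its box is in the shape. Its only effect on the right hand side is to add its rectangle to $\pi$, which agrees with Proposition \ref{propQ} (ii).

A lower condition makes the right hand side zero if its box lies in $\nu\cup\pi$, and changes nothing otherwise. Its box is not in $\pi$, since otherwise it would contradict an upper condition of level at most $n_\kappa$. So the effect agrees with Proposition \ref{propQ} (i). This completes the induction.
\end{proof}

\end{document}
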